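\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\lv}{\mathfrak l}
\newcommand{\n}{\mathfrak n^-}
\newcommand{\e}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\R}{\check R}
\newcommand{\vo}{v_\circ}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Wb}{\overline W}
\newcommand{\tD}{\mathrm D_{2|1;\alpha}}
\newcommand{\tF}{\mathrm F_{3|1}}
\newcommand{\tG}{\mathrm G_{2|1}}
\newcommand{\an}[1]{\langle #1\rangle}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title[Intertwiners of Kirillov--Reshetikhin modules]{Intertwiners of Kirillov--Reshetikhin modules of exceptional type quantum affine superalgebras}
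\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The quantum affine superalgebras of types $\tD$, $\tF$, $\tG$ have a module $V$ quantizing $\g\oplus\C$, and Dahiya and Mukhin computed the $R$-matrix of $V\ot V$. We include $V$ in a family $W_1=V,W_2,\dots$ of Kirillov--Reshetikhin modules and compute the $R$-matrix of $V\ot W_\ell$ for every $\ell$ (with a bound on $\ell$ for resonant $\alpha$). One formula covers the three superalgebras and the five exceptional Lie algebras. It has degree at most four in the spectral parameter and, apart from two cases, reduces to a sum of five maps with factorized coefficients. We also find the finite type decomposition of $W_\ell$ and the points where $V(z)\ot W_\ell$ is reducible.
\end{abstract}

\maketitle

\section{Introduction}

Finite-dimensional modules of quantum affine algebras are the main source of trigonometric solutions of the quantum Yang--Baxter equation (QYBE). These solutions are hard to write down when the tensor product has multiplicities over the finite type subalgebra. The basic example is the module $V$ quantizing $\g\oplus\C$. Its $R$-matrix was found in the rational case in \cite{CP91}, in type $\mathrm E_8$ in \cite{Z20} (see also \cite{DM25}), and for the exceptional series of Lie algebras in \cite{WZ24}. Dahiya and Mukhin \cite[Theorems 5.5, 6.4, 7.4]{DM26} found it for the three exceptional superalgebras, by a separate computer calculation in each type. Constant $R$-matrices of the adjoint module of $\tD$ were later computed in \cite{KMS26}.

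In this paper one of the two factors is an arbitrary member of an infinite family. Let $W_\ell$ be the submodule of $V(q^{\ell-1})\ot V(q^{\ell-3})\ot\dots\ot V(q^{1-\ell})$ generated by the top vector, and let
\[
\R_\ell(z):V(z)\ot W_\ell\to W_\ell\ot V(z)
\]
be the normalized intertwiner. Our main result, Theorems \ref{thm:coeff} and \ref{thm:five}, is an explicit formula for $\R_\ell(z)$. The type enters only through two numbers $b,c$. For $\ell=1$ we obtain the three $R$-matrices of \cite{DM26} from a single calculation done by hand. For $\ell\ge2$ the formulas are new as far as we know, also for the exceptional Lie algebras.

The fusion procedure of \cite{KRS81} presents $\R_\ell(z)$ as a product of $\ell$ matrices, of total degree up to $4\ell$ in $z$. We evaluate this product and find that it has degree at most $4$. Theorem \ref{thm:coeff} gives a set of matrix coefficients which determines it. This description does not need $V\ot W_\ell$ to be completely reducible over $U_q\g$. Theorem \ref{thm:five} writes $\R_\ell(z)$ as a combination of two braidings and three fusion maps; it excludes $\ell=1,2$ in type $\tF$, where only the first description applies. We also decompose $W_\ell$ over $U_q\g$ (Theorem \ref{thm:W}) and decide when $V(z)\ot W_\ell$ is irreducible (Corollary \ref{cor:irr}). For Lie algebras the decomposition is known, see \cite{C01}, and reducibility of products of Kirillov--Reshetikhin modules is studied in \cite{FO21,OS25}.

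We use only Drinfeld--Jimbo generators, so nothing depends on the conjectural loop realization. Several ideas are borrowed. The spanning set of $W_\ell$ is modelled on \cite{C01}, and the use of cyclic and cocyclic vectors on \cite{AK97}. Describing an intertwiner by its leading coefficients is familiar from \cite{EV99}. In the even case, the operator $A$ below is the diagonal block of the $R$-matrix which is computed from $q$-characters in \cite{FM01}.

Section \ref{sec:alg} fixes the notation. Section \ref{sec:mod} introduces $W_\ell$ and shows that $\R_\ell(z)$ exists. Section \ref{sec:R} computes it, Section \ref{sec:str} deduces the structure of $W_\ell$, and Section \ref{sec:five} contains the five-term formula and the comparison with \cite{DM26}.

\section{Quantum affine superalgebras}\label{sec:alg}

The following conventions hold throughout.
\begin{enumerate}
\item The (super)algebra $\g$ is one of those in the table below, with the distinguished Dynkin diagram. Its nodes form the set $I=\{1,\dots,r\}$, and $\tilde I=I\cup\{0\}$. Let $\theta$ be the highest root and $\alpha_0=-\theta$. We normalize the form and number the nodes so that $(\theta,\theta)=2$ and $(\theta,\alpha_i)=\delta_{i1}$ for $i\in I$. Let $s_i$ be the parity of node $i$. Only $s=s_1$ can be non-zero, and $(\alpha_1,\alpha_1)=2-2s$.

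\item The nodes $2,\dots,r$ generate a semisimple Lie algebra $\lv$, with simple ideals $\lv_j$ and highest roots $\theta_j$. Define $\rho$ by $2(\rho,\alpha_i)=(\alpha_i,\alpha_i)$, $i\in I$, and put
\[
2\tau=(\rho,\theta)+1,\qquad b_j=\tau-\tfrac14(\theta_j,\theta_j+2\rho),\qquad b=b_1,\qquad c=\tau+1-b.
\]
Only $\tD$ has a second ideal, and there $b_2=c$. The numbers $(-2,2b,2c)$ are the parameters of Vogel \cite{V99}.
\[
\begin{array}{c|ccc|ccccc}
\g&\tD&\tF&\tG&\mathrm G_2&\mathrm F_4&\mathrm E_6&\mathrm E_7&\mathrm E_8\\ \hline
\lv&\mathfrak{sl}_2\oplus\mathfrak{sl}_2&\mathfrak{so}_7&\mathrm G_2&\mathfrak{sl}_2&\mathfrak{sp}_6&\mathfrak{sl}_6&\mathfrak{so}_{12}&\mathrm E_7\\
b&-\alpha&2/3&3/4&5/3&5/2&3&4&6\\
c&1+\alpha&-2/3&-1/2&4/3&3&4&6&10\\
\tau&0&-1&-3/4&2&9/2&6&9&15
\end{array}
\]

\item We fix $\log q$ and assume that $q,q^b,q^c$ are not roots of unity. Put
\[
\e=q-q^{-1},\qquad [a]=(q^a-q^{-a})/\e,\qquad \an a=q^a+q^{-a},\qquad t_a=q^{1-2a}.
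\]
Then $t_1t_\tau=t_bt_c=q^{-2\tau}$. We write $Y^{(k)}=Y^k/[k]!$.

\item An integer $\ell\ge1$ is \emph{admissible} if $[k+b][k+c]\ne0$ for $0\le k<\ell$. The value $\ell=1$ is always admissible. Every $\ell$ is admissible, except in type $\tD$ with $q^{2\alpha}\in q^{2\mathbb Z}$.

\item Modules are finite-dimensional and graded by the root lattice of $\g$, and $K_i^{1/2}$ acts on weight $\mu$ by $q^{(\alpha_i,\mu)/2}$. The \emph{degree} of a vector of weight $\mu$ is $(\theta,\mu)$.
\end{enumerate}

\subsection{Drinfeld--Jimbo realization}
The algebra $U=U_q\tilde\g$ is generated by $E_i,F_i$, of weights $\pm\alpha_i$, and $K_i^{\pm1/2}$, $i\in\tilde I$. They satisfy the Serre relations of \cite{Y99} and
\[
E_iF_j-(-1)^{s_is_j}F_jE_i=\delta_{ij}(K_i-K_i^{-1})/\e.
\]
The coproduct is $\Delta Y=Y\ot K_i^{1/2}+K_i^{-1/2}\ot Y$ for $Y=E_i,F_i$. Up to rescaling the $F_i$, this is the algebra of \cite{DM26}. Our $q$ is their $q_1$, $q^{-3}$, $q^{-4}$ in types $\tD$, $\tF$, $\tG$ respectively.

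We abbreviate $E=E_0$ and $F=F_0$. The shift $M(z)$ of a module $M$ is obtained by multiplying $E$ by $z$ and $F$ by $z^{-1}$. Let $U^+$ and $U^-$ be generated by the $E_i$ and by the $F_i$ with $i\in I$, and put $\n M=\sum_{i\in I}F_iM$. Let $L(\mu)$ be the irreducible $U_q\g$-module of highest weight $\mu$.

The anti-automorphism $E_i\leftrightarrow F_i$, $K_i\mapsto K_i$ makes the dual space of $M$ a module $M^t$. We have $(M\ot M')^t=M^t\ot M'^t$ and $M(z)^t=M^t(z^{-1})$. An isomorphism $M\cong M^t$ is the same as a non-degenerate contravariant form.

A non-zero $U_q\g$-module cannot have only negative degrees. Indeed, $\theta$ or $\theta/2$ is a simple root for some Dynkin diagram, and the algebra does not depend on the diagram \cite{KT94,Y99}. So the claim reduces to $U_q\mathfrak{sl}_2$ or $U_q\mathfrak{osp}_{1|2}$.

\subsection{The module $V$}
There is an irreducible $U$-module $V$ whose restriction to $U_q\g$ is $L\oplus\C\vo$. Here $L=L(\theta)$ has the character of the adjoint module, and $\vo$ is invariant. For superalgebras this is \cite[Propositions 5.2, 6.2, 7.2]{DM26}, transported in type $\tD$ by one odd reflection. For Lie algebras see \cite{C01,BFKL06}. Apart from one step in the proof of Theorem \ref{thm:W}, this is all we assume about $V$.

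Let $V_n$ be the part of degree $n$. Over $U_q\lv$, the lines $V_{\pm2}$ are trivial, the modules $V_{\pm1}$ are irreducible, and $V_0=N\oplus\bigoplus_jV^j$. Here $V^j$ is the adjoint module of $\lv_j$, and $N$ is trivial of dimension two. The operators $E,F$ commute with $U_q\lv$ and give mutually inverse maps between $V_1$ and $V_{-1}$. Fix $0\ne v\in V_2$ and put
\[
h=Ev,\qquad \bar v=E^{(2)}v,\qquad v_+=F_1v,\qquad v_-=E_1h.
\]
Define $y\in N$, $y_j\in V^j$ and $f,g\in N^*$ by
\[
E_1F_1h=(-1)^sF_1v_-=y+\textstyle\sum_jy_j,\qquad F_1x=f(x)Ev_+,\quad Fx=g(x)v\quad(x\in N).
\]

\begin{lem}\label{lem:V}
We have $h\notin L$, $y\in L$ and $y_j\ne0$. The functionals $f,g$ are linearly independent, and for $x\in N$
\[
f(h)=1,\quad g(h)=[2],\quad g(y)=1,\quad E_1x=f(x)v_-,\quad Ex=g(x)\bar v,\quad E_1\bar v=Ev_-.
\]
Every irreducible $U$-module with restriction $L\oplus\C$ is a shift of $V$.
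\end{lem}

\begin{proof}
Since $F_1h=Ev_+$, we have $f(h)=1$, while $f(\vo)=0$. So $h,\vo$ is a basis of $N$, and $E_1x=f(x)v_-$ holds on this basis. The $\mathfrak{sl}_2$ theory at node $0$ gives $g(h)=[2]$, $Ex=g(x)\bar v$ and $F\bar v=h$. Clearly $y\in L$, and $Fy=FE_1F_1Ev=E_1FEv_+=v$. If $h\in L$, then $L$ is a $U$-submodule. If $g(\vo)=0$, then $\C\vo$ is one. Hence $h\notin L$, and $f,g$ are independent. The Serre relation
\begin{equation}\label{serre}
E_1E^2-[2]EE_1E+E^2E_1=0
\end{equation}
applied to $v$ gives $E_1\bar v=Ev_-$.

Let $i$ be the node of $\lv_j$ adjacent to node $1$. As $v_-\ne0$ is a lowest vector of $V_1$, the vector $x=E_iv_-$ is non-zero. Since $2\alpha_1+\alpha_i\neq\theta$, we have $E_1x=0$, and so $E_1F_1x=[(\alpha_1,\alpha_1+\alpha_i)]x\neq0$. But $F_1x=\pm E_iy_j$. Thus $y_j\ne0$.

All this applies to any irreducible $U$-structure on $L\oplus\C\vo$. By Schur's lemma, a shift fixes $E$ on $V_1$, and hence $F$ on $V_{-1}$. The equation $F_1h=Ev_+$ then determines $h$ modulo $\vo$, and rescaling $\vo$ fixes $h$. This determines $y$, $g$ and $\bar v=(-1)^sF_1Ev_-$, and therefore $E$ and $F$ everywhere.
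\end{proof}

We scale $\vo$ so that $h-\vo\in L$. Let $\xi\in V^*$ vanish on $L$, with $\xi(\vo)=\xi(h)=1$. Let $v^*\in V^*$ be the weight functional dual to $v$.

\section{The modules $W_\ell$}\label{sec:mod}

\subsection{Construction}
Let $W_\ell\subset V(q^{\ell-1})\ot V(q^{\ell-3})\ot\dots\ot V(q^{1-\ell})$ be generated by $w=v^{\ot\ell}$. Let $\Wb_\ell$ be its irreducible quotient, and put $W_0=\C$. Set $w_j=E^{(j)}w$, and define a $U_q\lv$-linear map
\[
\jmath:V_1\to V^{\ot\ell},\qquad \jmath x=\sum_{i=1}^\ell q^{(\ell+1)/2-i}\,v^{\ot(i-1)}\ot x\ot v^{\ot(\ell-i)}.
\]
We have
\begin{equation}\label{div}
\Delta E^{(j)}=\sum_{k+k'=j}E^{(k)}K_0^{-k'/2}\ot E^{(k')}K_0^{k/2}.
\end{equation}
When this is iterated and applied to $w$, each $E$ in position $i$ acquires the factor $q^{2i-\ell-1}$, which cancels the shift. Hence
\begin{equation}\label{wj}
w_j=\sum_{j_1+\dots+j_\ell=j}E^{(j_1)}v\ot\dots\ot E^{(j_\ell)}v,\qquad F_1w=\jmath v_+,\qquad E_1Ew=\jmath v_-.
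\end{equation}

\begin{prp}\label{prp:span}
We have $W_\ell=\sum_{j=0}^{\ell}U^-w_j=\sum_{j=0}^{2\ell}U^+w_j$.
\end{prp}

\begin{proof}
For $i\ge2$ we have $E_iw_j=0$. By \eqref{serre} and \eqref{wj},
\[
E_1w_j=E^{(j-1)}\jmath v_-\in E^{(j-1)}U^-w=U^-w_{j-1}.
\]
So $M_k=\sum_{j\le k}U^-w_j$ is a $U_q\g$-submodule, and $M_{2\ell}=\sum_jU_q\g\,w_j$ is stable under $E$. Now exchange $E_i$ and $F_i$, and start from $w_{2\ell}=\bar v^{\ot\ell}$. In $E_1w_{2\ell}$ and in $F_1Fw_{2\ell}=F_1w_{2\ell-1}$, the $i$-th summand has the same coefficient $q^{i-(\ell+1)/2}$. So the same argument shows that $M_{2\ell}=\sum_jU^+w_j$, which is stable under $F$. Thus $M_{2\ell}=W_\ell$. Finally, $W_\ell/M_\ell$ has only negative degrees, so it is zero.
\end{proof}

For $0\le i\le\ell$, let $\xi_i\in W_\ell^*$ be the restriction of a tensor product of $i$ copies of $\xi$ and $\ell-i$ copies of $v^*$. It kills $\n W_\ell$, and $\xi_i(w_j)=\delta_{ij}$ by \eqref{wj}. Consequently \emph{$\xi_i$ does not depend on the order of the factors}, and $w_0,\dots,w_\ell$ is a basis of $W_\ell/\n W_\ell$.

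In the same way, applying $\xi$ to one tensor factor gives a surjective $U_q\g$-linear map
\[
\partial:W_\ell\to W_{\ell-1},\qquad w_j\mapsto w_{j-1},
\]
which does not depend on the chosen factor. In particular, $\ker\partial\subset L^{\ot\ell}$.

\subsection{Relations in $V(z)\ot W_\ell$}
Put $Z=E_1E-q^{-1}EE_1$ and $K=K_0K_1$. Then
\begin{equation}\label{DZ}
\Delta Z=Z\ot K^{1/2}+K^{-1/2}\ot Z+(1-q^{-2})K_1^{-1/2}E\ot E_1K_0^{1/2}.
\end{equation}
For $x\in V$ of parity $|x|$, we therefore have in $V(z)\ot W_\ell$
\begin{align*}
F_1(x\ot w)&=q^{\ell/2}F_1x\ot w+(-1)^{|x|}K_1^{-1/2}x\ot\jmath v_+,\\
Z(x\ot w)&=zq^{-\ell/2}Zx\ot w+(-1)^{|x|}K^{-1/2}x\ot\jmath v_-.
\end{align*}
We use $U_q\lv$ to cancel the second terms. Let $V'\subset V_n$ be a subspace. Suppose that $x_k,x_k'\in V'$ and $r_k,r_k'\in U_q\lv$ satisfy
\[
\sum r_k(K_1^{-1/2}x_k\ot v_+)=\sum r'_k(K^{-1/2}x'_k\ot v_-).
\]
Put $Y=\sum r_kF_1x_k$ and $Y'=\sum r_k'Zx_k'$. We say that the pair $(Y,Y')$ is \emph{linked} to $V'$. For such a pair
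\begin{equation}\label{link}
\sum r_kF_1(x_k\ot w)-\sum r'_kZ(x'_k\ot w)=q^{-\ell/2}(q^\ell Y-zY')\ot w.
\end{equation}

\begin{lem}\label{lem:link}
Put $y'=t_\tau(q^{-1}h-y)$ and $f'=g-q^{-1}f$.
\begin{enumerate}
\item[(a)] The pair $(v_-,t_1v_-)$ is linked to $V_2$.
\item[(b)] The pairs $(y,y')$ and $(y_j,t_{b_j}y_j)$ are linked to $V_1$.
\item[(c)] For some $0\ne Y\in V_{-1}$ and $t'\in\C$, the pair $(Y,t'Y)$ is linked to $V^1$.
\item[(d)] For $x\in N$, the pair $(f(x)Ev_-,f'(x)Ev_-)$ is linked to $\C x$.
\item[(e)] The pair $(\bar v,t_\tau\bar v)$ is linked to $V_{-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $r_1\in U_q\lv$ with $r_1v_+=v_-$. For (a), take $x_1=x_1'=v$ and $r_1'=q^{-1}$. For (d), take $x_1=x_1'=x$ and $r'_1=1$; Lemma \ref{lem:V} gives $Zx=f'(x)Ev_-$.

For (c), let $x_1\in V^1$ be non-zero of weight $-\alpha_i$, where $i$ is adjacent to node $1$. Then $E_1x_1=0$ and $[(\alpha_1,\alpha_i)]\ne0$, so $Y=F_1x_1\ne0$. The subspace $V^1\ot v_-$ generates $V^1\ot V_1$ over $U_q\lv$. This gives a linked pair $(Y,Y')$ of vectors of the same weight, and that weight space is one-dimensional.

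For (b) and (e), consider $V_1\ot V_1$ as an ordinary $U_q\lv$-module. In the order of the table, $\dim V_1=4,8,7,4,14,20,32,56$. The trivial module and each $V^j$ occur once in $V_1\ot V_1$. Classically, for $s=1$ the trivial module lies in the symmetric square and $V^j$ in the exterior square; for $s=0$ it is the other way round.

The highest $\lv$-weight of $V_1$ is $\lambda=\theta/2-\alpha_1$. The braiding of $U_q\lv$ sends $v_+\ot v_-$ to $q^{-(\lambda,\lambda)}v_-\ot v_+$. On a summand of multiplicity one and highest weight $\mu$ it acts by $\pm q^{(\mu,\mu+2\rho)/2-(\lambda,\lambda+2\rho)}$, where the sign is the classical symmetry \cite{LR97}. Let $\pi\in U_q\lv$ act on $V$ and $V\ot V_1$ as the projector onto the corresponding isotypic component. Since $2(\lambda,\rho)=2\tau-3+2s$, we obtain
\[
\pi(v_-\ot v_+)=(-1)^sq^{2-2s}\gamma\,\pi(v_+\ot v_-),
\]
with $\gamma=-t_\tau$ for $\mu=0$ and $\gamma=t_{b_j}$ for $\mu=\theta_j$.

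We have $K_1^{-1/2}v_-=q^{s-1}v_-$ and $K^{-1/2}v_+=q^{1-s}v_+$. So the pair $((-1)^s\pi F_1v_-,\ \gamma\pi Zv_+)$ is linked to $V_1$. As $Zv_+=y+\sum y_j-q^{-1}h$, this is (b). Replacing $v_\pm$ by $Ev_\pm$ multiplies the ratio of the two Cartan factors by $q$. Taking $\mu=0$ and using $(-1)^sF_1Ev_-=\bar v$ and $ZEv_+=-q^{-1}\bar v$, we get (e).
\end{proof}

\subsection{Duality and existence of the $R$-matrix}
By Lemma \ref{lem:V}, $V^t\cong V(a)$ for some $a$. Replacing $V$ by $V(a^{1/2})$, we assume from now on that $V^t\cong V$.

The dual $V^*$ is also a shift $V(z_0)$, so there is a non-degenerate invariant pairing on $V(z_0)\ot V$. It kills $V_{-1}\ot v$ but not $\bar v\ot v$. Then \eqref{link} and Lemma \ref{lem:link}(e), with $\ell=1$, give $z_0t_\tau=q$. So the pairing is a homomorphism
\[
\ev:V(q^{2\tau})\ot V\to\C.
\]

We recall the quantum double construction; see \cite[Chapters 3, 4, 32]{L93}, and \cite{KT94,Y99} for the signs. Let $J^\pm$ be the radicals of the Hopf pairing between the free algebras on the $E_i$ and on the $F_i$, $i\in\tilde I$. They are multigraded and generate Hopf ideals. The supercommutator of $F_i$ with an element of $J^+$ is a combination of shorter elements of $J^+$ multiplied by $K_i^{\pm1}$.

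If $J^\pm$ annihilate $M$ and $M'$, the canonical element of the pairing gives two formal intertwiners
\begin{equation}\label{univ}
P\,q^{\pm(\cdot,\cdot)}\sum_\nu z^{\pm\nu_0}\Theta^\pm_\nu:\ M(z)\ot M'\to M'\ot M(z).
\end{equation}
Here $P$ is the graded flip, and $\nu=(\nu_i)_{i\in\tilde I}$ runs over multidegrees. Up to Cartan factors, $\Theta^+_\nu$ is a sum of tensors ($E$-monomial)$\,\ot\,$($F$-monomial) of multidegree $\nu$, and $\Theta_\nu^-$ has the factors in the opposite order. We have $\Theta^\pm_0=1$. The term involving only node $0$, once, is
\begin{equation}\label{theta}
\Theta^-_{(1,0,\dots,0)}=-\e q^{-1}FK_0^{1/2}\ot EK_0^{-1/2}.
\end{equation}
The maps \eqref{univ} are natural and multiplicative in $M$ and $M'$, and so they satisfy the QYBE. Their constant terms $\sigma_\pm$ are the two braidings of $U_q\g$-modules.

\begin{prp}\label{prp:exist}
For generic $z$ there is a unique intertwiner $\R_\ell(z):V(z)\ot W_\ell\to W_\ell\ot V(z)$ sending $v\ot w$ to $w\ot v$. It is rational in $z$. Its expansions at $0$ and $\infty$ are scalar multiples of \eqref{univ}; in particular $\R_\ell(0)=q^{-2\ell}\sigma_+$ and $\R_\ell(\infty)=q^{2\ell}\sigma_-$. It is the restriction of
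\begin{equation}\label{fusion}
\R_1(zq^{\ell-1})_{\ell,\ell+1}\cdots\R_1(zq^{3-\ell})_{23}\,\R_1(zq^{1-\ell})_{12}.
\end{equation}
\end{prp}

\begin{proof}
We first show that $J^\pm$ annihilate $V$. A non-zero graded subspace of $V$ stable under all $F_i$, $i\in\tilde I$, contains $\bar v$ or $\vo$. It then contains $v$, $L$ and $h$, so it is $V$.

Suppose that $x\in J^+$ is homogeneous, acts non-trivially on $V$, and has minimal length. Then $x$ supercommutes with all $F_i$ on $V$, so its kernel is zero. Hence $x$ has weight zero, contains $E$ some $k>0$ times, and acts by a scalar $\gamma\ne0$. By minimality, it acts on $V(q^{2\tau})\ot V$ by $\gamma(q^{2\tau k}+1)\neq0$. This is impossible, because $\ev$ maps that module onto the trivial one. The claim for $J^-$ follows by transposition. So \eqref{univ} is defined for all subquotients of tensor products of shifts of $V$.

Next, $v\ot w$ generates $V(z)\ot W_\ell$ for generic $z$. The operators $E$ and $zF$ on this module are polynomial in $z$, so it suffices to check this at $z=0$. There they become $K_0^{-1/2}\ot E$ and $F\ot K_0^{1/2}$. The first produces all $v\ot w_j$. Then $U^+$ produces $v\ot W_\ell$ by Proposition \ref{prp:span}, $U^-$ produces $L\ot W_\ell$, and the second operator produces $V\ot W_\ell$.

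Thus the linear equations defining $\R_\ell(z)$ have at most one solution over any extension of $\C(z)$. Both series \eqref{univ} give solutions after normalization, so they expand one rational function. Multiplicativity gives \eqref{fusion}.
\end{proof}

\section{The $R$-matrix}\label{sec:R}

For $0\le i,j\le\ell$, define $R_{ij}(z)\in\operatorname{End}V$ by
\[
R_{ij}(z)\,x=(\xi_i\ot1)\,\R_\ell(z)(x\ot w_j).
\]
For admissible $\ell$, these operators determine $\R_\ell(z)$ among all $U_q\g$-linear maps; see Corollary \ref{cor:det}.

Let $T\in\operatorname{End}V_0$ act on $V^j$ by $t_{b_j}$, and let it be given on $N$ by
\[
Ty=t_\tau(q^{-1}h-y),\qquad (T-t_b)(T-t_c)=0.
\]
Put $T'=t_b+t_c-T=q^{-2\tau}T^{-1}$ and
\[
\phi(t)=\frac{1-q^\ell zt}{q^\ell-zt},\qquad \chi(t)=\frac{t}{1-q^\ell zt},\qquad d(z)=\prod_{a=1,b,c,\tau}(q^\ell-zt_a).
\]
Define operators $A=A_\ell(z)$ and $X=X_\ell(z)$ on $V$ by the following table.
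\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
&A&X\\ \hline
V_2&1&0\\
V_1&\phi(t_1)&0\\
V_0&\phi(t_1)\phi(T)&-\e q^{\ell+1}z\,\chi(t_1)\,F\chi(T)\\
V_{-1}&\phi(t_1)\phi(t_b)\phi(t_c)&-\e q^{\ell+1/2}z\,\chi(t_b)\chi(t_c)\,F\\
V_{-2}&\phi(t_1)\phi(t_b)\phi(t_c)\phi(t_\tau)&-\e q^{\ell}z\,\chi(t_\tau)\,\chi(T')F
\end{array}
\]

\begin{thm}\label{thm:coeff}
For all types and all $\ell\ge1$, we have $R_{i0}(z)=X^iA$. More generally, on $V_n$,
\begin{equation}\label{Rij}
R_{ij}(z)=\sum_{k,k'=0}^2(-1)^kz^{k+k'}q^{\eta}\qb im\,E^{(k')}X^mA\,E^{(k)},
\end{equation}
where $m=i-j+k+k'$, only the terms with $0\le m\le\min(i,2)$ are kept, and
\[
\eta=k(j-1-\ell)+k'(\ell-m)-(m-k)(i-m)-\tfrac n2(i+j-m).
\]
\end{thm}

\begin{proof}
\emph{Step 1: $R_{00}$ for $\ell=1$.} Put $\mathsf A(z)=R_{00}(z)$. It commutes with $U_q\lv$ and preserves degrees. So it acts by scalars $a_n$ on $V_n$, $n\ne0$, and by scalars $a^j$ on $V^j$. We have $a_2=1$, and $\mathsf A(0)=q^{n-2}$ on $V_n$. The operators $\mathsf A(z)$ commute with each other. This follows from the QYBE, because $\R_1$ fixes both $v\ot v$ and $v^*\ot v^*$.

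By \eqref{DZ}, the map $v^*\ot1:V\ot V(z)\to V$ turns $F_1$ into $q^{-1/2}F_1$ and $Z$ into $zq^{1/2}Z$. Applying $(v^*\ot1)\R_1(z)$ to \eqref{link}, we get
\begin{equation}\label{Alink}
\mathsf A(qY-zY')=\sum r_kF_1\mathsf Ax_k-qz\sum r_k'Z\mathsf Ax_k'.
\end{equation}
If $\mathsf A$ is a scalar $a$ on $V'$, the right side is $a(Y-qzY')$. So Lemma \ref{lem:link} gives
\[
a_1=\phi(t_1),\qquad a^j=a_1\phi(t_{b_j}),\qquad a_{-1}=a^1\phi(t'),\qquad a_{-2}=a_{-1}\phi(t_\tau).
\]
For the operators $C=a_1^{-1}\mathsf A$ and $C'=a_{-1}\mathsf A^{-1}$ on $N$, parts (b) and (d) give
\begin{equation}\label{CC}
C(qy-zy')=y-qzy',\qquad (qf-zf')\,C'=f-qzf'.
\end{equation}
Write $C=q^{-1}+(q^{-2}-1)zS+O(z^2)$, and define $S'$ from $C'$ in the same way. The terms linear in $z$ give $Sy=y'$ and $fS'=f'$. By Lemma \ref{lem:V}, $y$ is then cyclic for $S$, and $f$ is cyclic for $S'$. All these operators commute, so \eqref{CC} forces $C=\phi(S)$ and $C'=\phi(S')$.

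Hence $\phi(S)\phi(S')=\phi(t_b)\phi(t')$. Comparing the coefficients of $z$ and $z^2$ in the logarithms, we find that $S+S'=t_b+t'$ and $SS'=t_bt'$. Put $p=f(y)$. By Lemma \ref{lem:V},
\begin{equation}\label{p}
\begin{aligned}
(t_b+t')\,p&=f(y')+f'(y)=1+q^{-2\tau}-(t_1+t_\tau)p,\\
t_bt'\,p&=f'(y')=q^{-2\tau}p.
\end{aligned}
\end{equation}
The first equation shows that $p\ne0$, and the second then gives $t'=t_c$. Thus $S=T$ and $S'=T'$ on $N$, and $\mathsf A=A_1$.

\emph{Step 2: $R_{10}$ for $\ell=1$.} Put $B(z)=R_{10}(z)$; it maps $V_n$ to $V_{n+2}$. The functionals $\xi\ot v^*$ and $v^*\ot\xi$ agree on $W_2$. Applying them to \eqref{fusion} for $\ell=2$ gives
\begin{equation}\label{fe}
A_1(zq)B(z/q)=B(zq)A_1(z/q).
\end{equation}
By \eqref{theta}, $B(z)=-\e q^{2-n/2}z^{-1}F+O(z^{-2})$ on $V_n$.

These two properties determine $B$. Indeed, $A_1(\infty)=q^{2-n}$ on $V_n$. So if a non-zero solution of \eqref{fe} starts with $z^{-k}$, then $q^{k-n}=q^{2-n-k}$, that is, $k=1$.

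The operator $X_1A_1$ has the required leading term. In each row of the table, the two arguments of $\chi$ are the arguments of the two factors $\phi$ by which $A|_{V_n}$ differs from $A|_{V_{n+2}}$. Here we use $\phi(T)\phi(T')=\phi(t_b)\phi(t_c)$. Also $\phi(t)|_{zq}=\chi(t)|_{z/q}\big/\big(q\,\chi(t)|_{zq}\big)$. Therefore
\begin{equation}\label{AX}
A_1(zq)X_1(z/q)=X_1(zq)A_1(zq).
\end{equation}
So $X_1A_1$ satisfies \eqref{fe}, and $B=X_1A_1$.

\emph{Step 3: $R_{i0}$ for all $\ell$.} Place the factors $\xi$ of $\xi_i$ in the last $i$ positions. Then \eqref{fusion} gives
\[
R_{i0}(z)=B(zq^{\ell-1})\cdots B(zq^{\ell+1-2i})\,A_1(zq^{\ell-1-2i})\cdots A_1(zq^{1-\ell}).
\]
Move all factors $X_1$ to the left by \eqref{AX}. Each becomes $X_1(zq^{\ell-1})=X_\ell(z)$. The remaining product of the $A_1$ telescopes to $A_\ell(z)$.

\emph{Step 4: all $j$.} On $V(z)\ot W_\ell$ we have $E=E'+E''$, where $E'=zE\ot K_0^{1/2}$ and $E''=K_0^{-1/2}\ot E$. Since $E'E''=q^2E''E'$, the $q$-binomial theorem gives $E''^{(j)}=\sum_k(-1)^kq^{k(j-1)}E^{(j-k)}E'^{(k)}$. So for $x\in V_n$,
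\[
x\ot w_j=q^{-nj/2}\sum_k(-z)^kq^{k(j-1-\ell)}\,E^{(j-k)}\big(E^{(k)}x\ot w\big).
\]
As $E$ preserves $\n W_\ell$, we have $\xi_iE^{(i-m)}=\qb im\xi_m$. By \eqref{div}, on $W_\ell\ot V(z)$,
\[
(\xi_i\ot1)E^{(j-k)}=\sum_{k'}z^{k'}q^{k'(\ell-m)}\qb im E^{(k')}K_0^{(i-m)/2}(\xi_m\ot1),\qquad m=i-j+k+k'.
\]
The operator $\R_\ell(z)$ commutes with $E$, and $K_0$ acts on $X^mAE^{(k)}x$ by $q^{2k-2m-n}$. Combining the last two displays with Step 3 gives \eqref{Rij}, because $E^3=X^3=0$ on $V$.
\end{proof}

One entry will be needed later. Put
\[
\varpi=\frac{\e^2[b][c]}{\an\tau},\qquad \nu=\an{\ell+\tau+1}-\varpi\an{\ell+\tau},\qquad
\lambda_{\ell,k}=\frac{[\ell+1-k][\ell+k+2\tau]}{\e^2[\ell+1][\ell+b][\ell+c][\ell+\tau]}.
\]

\begin{cor}\label{cor:oo}
We have $g(\vo)=\varpi$ and
\begin{align*}
d(z)\,\xi(R_{jj}(z)\vo)={}&q^{\ell-\tau}(1-q^{\ell-1}z)(q^\ell-zt_\tau)(q^\tau-\nu z+q^{-\tau}z^2)\\
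&+\e^2\varpi\,q^{2\ell-2\tau}[j][2\ell+2\tau-1-j]\,z^2 .
\end{align*}
If $d(q^{-\ell-1})\ne0$, then $\xi(R_{jj}(q^{-\ell-1})\vo)=\varpi\lambda_{\ell,\ell-j}$.
\end{cor}

\begin{proof}
We have $\vo=h-y/p$, and $(1+q^{-2\tau})/p=t_1+t_b+t_c+t_\tau$ by \eqref{p}. Hence $g(\vo)=[2]-1/p=\varpi$. The definition of $T$ gives
\[
g(T\vo)=-q^{-1}\varpi,\qquad \xi(T'h)=-t_\tau,\qquad \xi(T\vo)=\frac{t_b+t_c+\e q^{-2\tau}}{1+q^{-2\tau}}.
\]
Only $k,k'\le1$ contribute to \eqref{Rij}. The term $d(z)\,\xi(A\vo)$ is the first line of the formula. The other three involve
\begin{align*}
d(z)\,\xi(EXA\vo)&=\e\varpi q^{\ell+1}z\,(q^{2\ell-2}-q^{-4\tau}z^2),\\
d(z)\,\xi(XAE\vo)&=\e\varpi q^{\ell+2-4\tau}z\,(1-q^{2\ell-2}z^2),\\
d(z)\,\xi(EX^2AE\vo)&=\e^2\varpi[2]\,q^{2\ell+1-4\tau}z^2,
\end{align*}
with coefficients $zq^{\ell-j}[j]$, $-zq^{j-1-\ell}[j]$ and $-z^2q^{-1}\qb j2$. Their sum is the second line.

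At $z=q^{-\ell-1}$ the two lines add up to $\e^2\varpi q^{-2\tau-2}$ times
\[
[2\ell+2\tau]+[j][2\ell+2\tau-1-j]=[j+1][2\ell+2\tau-j].
\]
It remains to divide by
\begin{equation}\label{dplus}
d(q^{-\ell-1})=\e^4q^{-2\tau-2}[\ell+1][\ell+b][\ell+c][\ell+\tau].\qedhere
\end{equation}
\end{proof}

\section{The structure of $W_\ell$}\label{sec:str}

\begin{prp}\label{prp:cyc}
Let $W$ be a non-zero quotient of $W_\ell$, and let $M\subset V(z)\ot W$ be generated by $v\ot w$. If $zt_a\ne q^\ell$ for $a=1,b,c$, then $(V(z)\ot W)/M$ is generated by $\bar v\ot w$ under $U^-$ and $E$. If $d(z)\ne0$, then $M=V(z)\ot W$.
\end{prp}

\begin{proof}
The subspace $V'=\{x: x\ot w\in M\}$ is graded and stable under $U_q\lv$. By naturality, the intertwiner \eqref{univ} for $(V(z)\ot W)(\zeta)\ot V$ maps $M\ot V$ to $V\ot M$. Up to a scalar, it sends $x\ot w\ot v$ to $\R_1(z\zeta)(x\ot v)\ot w$. Applying $v^*$ to the first factor, we see that the Taylor coefficients of $A_1$ preserve $V'$. So $T$ preserves $V'\cap V_0$.

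Now use \eqref{link} and Lemma \ref{lem:link}. Part (a) gives $V_1\subset V'$. Part (b) gives $V^j\subset V'$ and $(q^\ell-zT)y\in V'$. Since $q^\ell-zT$ is invertible and $y$ is cyclic for $T$, we get $N\subset V'$. Part (d) gives $V_{-1}\subset V'$, because $f,f'$ are independent. If $zt_\tau\ne q^\ell$, part (e) gives $V_{-2}\subset V'$. Finally, $V\ot w$ generates $V\ot W$ under $U^-$ and $E$, by Proposition \ref{prp:span}.
\end{proof}

For generic shifts, permuting the factors of $V(z_1)\ot\dots\ot V(z_\ell)$ gives an isomorphic module. So the traces of elements of $U$, and hence the composition factors, are independent of the order for all shifts. Transposition reverses the product which defines $W_\ell$. Comparing the composition factors that contain the weight $\ell\theta$, we get $\Wb_\ell^{\,t}\cong\Wb_\ell$.

Thus $\Wb_\ell$ has a unique contravariant form with $(w,w)=1$. We give tensor products the product form, and write $^*$ for adjoints. Note that $(\bar v,\bar v)=1$ and $(\vo,\vo)=(Ev,\vo)=\varpi$.

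\begin{thm}\label{thm:W}
Let $\ell$ be admissible. As a $U_q\g$-module,
\[
W_\ell\cong L(\ell\theta)\oplus L((\ell-1)\theta)\oplus\dots\oplus L(\theta)\oplus L(0).
\]
The $U$-module $W_\ell$ is irreducible, except for $\ell=2$ in type $\tF$, where its maximal submodule is $L(0)$.
\end{thm}

\begin{proof}
The case $\ell=1$ is known. We assume that $\ell+1$ is admissible and pass from $\ell$ to $\ell+1$. By \eqref{dplus}, $d(q^{-\ell-1})\neq0$, except for $\ell=1$ in type $\tF$.

\emph{The module $W_2$ in type $\tF$.} By Proposition \ref{prp:cyc}, the quotient of $V(q^{-2})\ot V$ by the submodule $M$ generated by $v\ot v$ has no positive degrees. By $\mathfrak{sl}_2$ theory at node $0$ it lies in degree zero, so it is spanned by $\bar v\ot v$. Hence $M=\ker\ev$. A proper submodule of $W_2$ is orthogonal to $M$, so it lies in $\C\omega$, where $\omega\in V\ot V$ is the non-degenerate tensor dual to $\ev$.

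Here we use two facts from \cite[Section 6.3]{DM26}: $V\ot V$ is completely reducible over $U_q\g$, and $W_2$ contains a trivial $U$-submodule. Knowing the weights of $W_2/\n W_2$, we conclude that $W_2=L(2\theta)\oplus L(\theta)\oplus\C\omega$ and $\Wb_2=W_2/\C\omega$. From now on $d(q^{-\ell-1})\ne0$.

\emph{Irreducibility.} The definition of $W_{\ell+1}$ gives homomorphisms
\begin{equation}\label{iota}
\iota:W_{\ell+1}\to V(q^\ell)\ot\Wb_\ell(q^{-1}),\qquad \iota':W_{\ell+1}\to\Wb_\ell(q)\ot V(q^{-\ell}).
\end{equation}
They are injective. This is clear if $W_\ell=\Wb_\ell$. For $\ell=2$ in type $\tF$, a non-zero kernel of $\iota$ would be $V\ot\omega$. But $V\ot\omega\subset W_2\ot V$ would force $W_2=V\ot V$, which is false. The case of $\iota'$ is the same.

By Proposition \ref{prp:cyc}, $V(q^{-\ell})\ot\Wb_\ell(q)$ is generated by its top vector. Its transpose is the target of $\iota$. So every non-zero submodule of that target contains the top vector, and $W_{\ell+1}$ is irreducible.

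\emph{Decomposition.} The same cyclicity shows that, on $V\ot\Wb_\ell$,
\begin{equation}\label{Pplus}
\R_\ell(q^{-\ell-1})=\iota'\iota^*.
\end{equation}
Indeed, at a pole the leading coefficient of $\R_\ell$ would be an intertwiner killing $v\ot w$, so there is no pole. Both sides are then intertwiners sending $v\ot w$ to $w\ot v$.

Consider $\partial=(\xi\ot1)\iota=(1\ot\xi)\iota':W_{\ell+1}\to\Wb_\ell$. We have $\partial^*x=\varpi^{-1}\iota^*(\vo\ot x)$. By \eqref{Pplus} and Corollary \ref{cor:oo}, $\partial\partial^*$ acts on $L(k\theta)\subset\Wb_\ell$ by $\lambda_{\ell,k}$. This number vanishes only for $\ell=2$, $k=0$ in type $\tF$, and that summand is absent from $\Wb_2$. So we have an orthogonal decomposition
\[
W_{\ell+1}=\partial^*\Wb_\ell\oplus\ker\partial.
\]
Suppose that $W_\ell=\Wb_\ell$. Comparing the quotients by $\n$, we see that $\ker\partial=U^-w$. A highest weight module with a non-degenerate contravariant form is irreducible, so $\ker\partial=L((\ell+1)\theta)$.

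It remains to treat $W_3$ in type $\tF$. Here $\ker\partial/\n\ker\partial$ has the weights $3\theta$ and $0$. By duality, these are also the weights of the singular vectors of $\ker\partial$. Let $x\in\ker\partial$ be the invariant vector with $(x,\cdot)=\xi_3$. As $W_3$ is irreducible, $Fx\ne0$. The vector $Fx$ is singular of weight $\theta$, so it lies in $\partial^*\Wb_2$ and $\xi_2(Fx)\ne0$. Since $F$ changes one tensor factor at a time, $x\notin L^{\ot3}$. Therefore the image of $x$ in $W_2$ is a non-zero invariant, and $(x,x)=\xi_3(x)\ne0$. The orthogonal complement of $x$ in $\ker\partial$ is $L(3\theta)$, as before.
\end{proof}

\begin{rmk}
The proof also computes the form. Let $N_{\ell,k}=(x,x)$, where $x\in\Wb_\ell$ is the singular vector of weight $k\theta$ with $\xi_{\ell-k}(x)=1$. Then $N_{k,k}=1$, $N_{1,0}=\varpi$, and $N_{\ell+1,k}=N_{\ell,k}/\lambda_{\ell,k}$ whenever $\lambda_{\ell,k}$ is defined and non-zero. Outside type $\tF$, this gives all the norms.
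\end{rmk}

\begin{cor}\label{cor:det}
Let $\ell$ be admissible. Then $\R_\ell(z)$ is the only $U_q\g$-linear map $V\ot W_\ell\to W_\ell\ot V$ with the coefficients \eqref{Rij}. Moreover, $d(z)\R_\ell(z)$ is a polynomial of degree at most $4$.
\end{cor}

\begin{proof}
Let $\psi$ be a $U_q\g$-linear map whose coefficients all vanish. The subspaces $V\ot w_j$, $j\le\ell$, generate $V\ot W_\ell$ under $U^-$. So the image of $\psi$ lies in $\n W_\ell\ot V$. The smallest subspace $W'$ with $\operatorname{im}\psi\subset W'\ot V$ is a $U_q\g$-submodule contained in $\n W_\ell$. By complete reducibility, $W'=0$.

The operators $d(z)R_{ij}(z)$ are polynomial by Theorem \ref{thm:coeff}. Hence so is $d(z)\R_\ell(z)$. Its degree is at most $4$ because $\R_\ell(\infty)$ is finite.
\end{proof}

\section{The $R$-matrix in terms of five maps}\label{sec:five}

Let $\ell+1$ be admissible, and let $\ell\ge3$ in type $\tF$. The embeddings \eqref{iota} give the contractions
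\[
e=(\ev\ot1)(1\ot\iota):V\ot W_\ell\to\Wb_{\ell-1},\qquad e'=(1\ot\ev)(\iota'\ot1):W_\ell\ot V\to\Wb_{\ell-1}.
\]
We rescale them so that $e(\bar v\ot w)=e'(w\ot\bar v)=w$. Define three $U_q\g$-linear maps $V\ot W_\ell\to W_\ell\ot V$:
\[
P_+=\iota'\iota^*,\qquad H=(\iota^*\ot1)(1\ot\iota'),\qquad P_-=e'^*e.
\]
They pass through $W_{\ell+1}$, $V\ot\Wb_{\ell-1}\ot V$ and $\Wb_{\ell-1}$ respectively. Like the braidings $\sigma_\pm$, they do not depend on $z$. For $\ell=1$, $H$ is the identity.

\begin{thm}\label{thm:five}
Let $\ell+1$ be admissible, with $\ell\ge3$ in type $\tF$. Put $z=q^{2u+1-\ell}$, $u_0=\ell+\tau-1$ and $\kappa_\ell=[\ell][\ell+b-1][\ell+c-1]$. Then
\begin{equation}\label{five}
\begin{aligned}
\prod_{a=1,b,c,\tau}[u+1-\ell-a]\cdot\R_\ell(z)={}&[u][u+1][u-u_0]\,\frac{q^{u-\ell-\tau}\sigma_--q^{\ell+\tau-u}\sigma_+}{q-q^{-1}}\\
&+\kappa_{\ell+1}[u][u-u_0]\,P_+-\kappa_\ell[u+1][u-u_0]\,H\\
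&+\frac{\kappa_\ell}{[\ell+\tau]}[u][u+1]\,P_-.
\end{aligned}
\end{equation}
\end{thm}

\begin{proof}
Fix $z$. We first show that a $U$-linear map $\psi:V(z)\ot W_\ell\to W_\ell\ot V(z)$ is determined by its top coefficient $\psi_{00}=(\xi_0\ot1)\psi(\,\cdot\ot w)$. Suppose that $\psi_{00}=0$. The operators $F$ and $E_i$, $i\in I$, preserve $V\ot w$. So the space of $\beta\in W_\ell^*$ with $(\beta\ot1)\psi(V\ot w)=0$ is stable under their transposes. It contains $\xi_0=(w,\cdot)$. By Proposition \ref{prp:span} and non-degeneracy of the form, it is all of $W_\ell^*$. Thus $\psi$ kills $V\ot w$, and $\psi=0$.

Tracking the shifts in \eqref{iota} and in $\ev$, we see that $H$ is $U$-linear at $u=0$, and $P_-$ is $U$-linear at $u=u_0$. Their top coefficients are the projectors onto $V_2$ and onto $V_{-2}$.

Denote the left side of \eqref{five} by $\mathcal R(u)$. In the variable $u$ we have $\phi(t_a)=[u+1-a]/[u+1-\ell-a]$. Comparing top coefficients by Theorem \ref{thm:coeff}, and using \eqref{Pplus} at $u=-1$, we get
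\[
\mathcal R(-1)=\kappa_{\ell+1}[\ell+\tau]\,P_+,\qquad \mathcal R(0)=\kappa_\ell[u_0]\,H,\qquad \mathcal R(u_0)=\kappa_\ell[u_0]\,P_-.
\]
The right side of \eqref{five} takes the same values.

By Corollary \ref{cor:det}, both sides are Laurent polynomials in $z$ with exponents between $-2$ and $2$. Their coefficients of $z^{\pm2}$ agree, because $\R_\ell(0)=q^{-2\ell}\sigma_+$ and $\R_\ell(\infty)=q^{2\ell}\sigma_-$. So the difference has exponents between $-1$ and $1$. If $u_0\neq0$, it vanishes at three distinct values of $z$, and hence is zero.

The only remaining case is $\ell=1$ in type $\tD$, where $u_0=0$. Here $\mathcal R(0)=0$, so $\R_1$ is regular at $z=1$. Since $b+c=1$, the operator $A_1(1)$ equals $1$ on $V_2$, $-1$ on $V_{-2}$, and $0$ elsewhere. Hence $\R_1(1)=H-P_-$. This says that the two sides of \eqref{five} still agree at $u=0$ after division by $[u]$. The difference has a double zero at $u=0$ and a zero at $u=-1$, so it vanishes.
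\end{proof}

\begin{cor}\label{cor:irr}
Let $\ell$ be admissible, with $\ell\ne2$ in type $\tF$. Then $V(z)\ot W_\ell$ is reducible if and only if $z$ or $z^{-1}$ is one of
\[
q^{\ell+1},\qquad q^{\ell-1+2b},\qquad q^{\ell-1+2c},\qquad q^{\ell-1+2\tau}.
\]
\end{cor}

\begin{proof}
These points are the zeros of $d$, and transposition exchanges $z$ and $z^{-1}$. If $d(z)d(z^{-1})\ne0$, then by Proposition \ref{prp:cyc} the top vector generates both the module and its transpose. So the module is irreducible.

At the first three points $A$ has a pole on $V_1$ or on $V_0$, because $[\ell][\ell+b-1][\ell+c-1]\ne0$. The leading coefficient of $\R_\ell$ there is a non-zero homomorphism killing $v\ot w$. At the fourth point, $e$ is such a homomorphism.
\end{proof}

\begin{rmk}
Let $\ell=1$. By uniqueness, $\R_1(z)$ is the $R$-matrix of \cite{DM26} in types $\tF$ and $\tG$. In type $\tD$ the two differ by a scalar factor and the twist of Remark \ref{rmk:twist}.

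The formulas can also be compared directly. On summands killed by $P_\pm$ on which $\sigma_+$ equals $-1$ or $q^{-2b}$, formula \eqref{five} gives
\[
-\frac{[u+1]}{[u-1]}\qquad\text{and}\qquad\frac{[u+1][u+b]}{[u-1][u-b]}.
\]
These are the scalar coefficients in \cite[Theorems 6.4, 7.4]{DM26}. The constants $\mu,\nu,\zeta$ of those theorems equal our $\e\varpi$, $\nu$ and $\nu+\an\tau$. In type $\tD$, the identity $\R_1(1)=1-P_-$ accounts for the observation in \cite{DM26} that $\R_1(1)\ne1$.
\end{rmk}

\begin{rmk}\label{rmk:twist}
The formulas carry over to the other Dynkin diagrams of $\g$ by the twists of Khoroshkin and Tolstoy \cite{KT94}. Let $i\in I$ be an isotropic odd node. In our normalization, the reflected generators at $i$ are $F_iK_i^{-1}$ and $-E_iK_i$. At an adjacent node $j$ they are, up to scalars, $Y_iY_j-(-1)^{s_j}q^{-(\alpha_i,\alpha_j)}Y_jY_i$ for $Y=E,F$. The coproduct of the new diagram is $\mathcal J\Delta\mathcal J^{-1}$, where
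\[
\mathcal J=1-\e\,E_iK_i^{1/2}\ot F_iK_i^{-1/2}.
\]
So the $R$-matrix of the new diagram is $\mathcal J\R_\ell(z)\mathcal J^{-1}$.
\end{rmk}

\begin{rmk}
By multiplicativity of \eqref{univ}, the normalized intertwiner of $W_m(z)\ot W_\ell$ is the restriction of
\[
\R_\ell(zq^{m-1})_{12}\,\R_\ell(zq^{m-3})_{23}\cdots\R_\ell(zq^{1-m})_{m,m+1},
\]
and these maps satisfy the QYBE on every triple product of the modules $W_\ell$. Each factor is now explicit. We have not simplified the product when both $m$ and $\ell$ exceed $1$.
\end{rmk}

\end{document}
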